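\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\signs}{\{\pm1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aon}{\alpha_{\mathrm{on}}}

\title{Online Algorithms Only Find Perceptron Solutions\\ with Many Neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the binary perceptron problem, one looks for a vector in $\signs^n$ satisfying $\lfloor\alpha n\rfloor$ random Gaussian linear inequalities. A solution is \emph{$h$-isolated} if no other solution lies within Hamming distance $h$. Typical solutions are $\Omega(n)$-isolated, but algorithms are believed to find only solutions of a different kind. Li and Schoenbach~\cite{LS26} proved that an online algorithm finds an $h$-isolated solution with probability $o(1)$, provided that $h=\omega(\log^4 n)$.

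We remove the restriction on $h$ and obtain the optimal rate at both ends of its range. An online algorithm finds a $1$-isolated solution with probability at most $n^{-1+o(1)}$, and this is attained at every density below the online threshold. For every $h\le n$, the probability that it finds a solution with at most $e^{ch}$ solutions within distance $h$ is at most $e^{-ch}$. In particular, linearly isolated solutions are found with exponentially small probability.

The proofs rest on a recursion over scales, which shows that a successful online algorithm leaves only $O(w^2)$ constraints with slack at most $w$. We then show how to flip coordinates of its output without violating these constraints.
\end{abstract}

\tableofcontents

\section{Introduction}

When an algorithm solves a random constraint satisfaction problem, the solution it returns may look nothing like a typical one. The binary perceptron is an extreme example. Its typical solutions are far from all other solutions, while the solutions found by algorithms are predicted to lie in rare, dense regions. In this paper we prove a quantitative form of this prediction for all online algorithms.

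\subsection{The binary perceptron problem}

Let $G$ be an $m\times n$ matrix of independent standard Gaussians, where $m=\lfloor\alpha n\rfloor$ and the constraint density $\alpha>0$ is fixed. A solution of the binary perceptron with margin $\kappa\in\R$ is a vector $\sigma\in\signs^n$ such that every entry of $G\sigma$ is at least $\kappa\sqrt n$. The symmetric binary perceptron~\cite{APZ19} asks instead that every entry be at most $\kappa\sqrt n$ in absolute value.

In both models, at every density, almost all solutions are $\Omega(n)$-isolated. This \emph{strong freezing} was predicted in~\cite{KM89,HK14}. It was proved for the symmetric model in~\cite{PX21,ALS21} and in general by Gong and Li~\cite{GL26}. Even so, efficient algorithms find solutions when $\alpha$ is small~\cite{KR98,ALS22,LSZ25,JL26}. Baldassi et al.~\cite{BILSZ15} proposed that they do so by reaching regions of positive \emph{local entropy}, where a solution has exponentially many others within a small linear distance.

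We test this proposal on \emph{online} algorithms. These see the columns of $G$ in order and fix the sign of each column before seeing the next, with no limit on running time. Jo and Lee~\cite{JL26} determined the threshold $\aon(\kappa)>0$ below which they can succeed with high probability.

\subsection{Main result}

Our starting point is the theorem of Li and Schoenbach~\cite{LS26}: if $h=\omega(\log^4n)$, then an online algorithm outputs an $h$-isolated solution with probability $o(1)$. That theorem guarantees one further solution at polylogarithmic distance, and the bound given by its proof is never below order $1/\log n$. We improve the distance, the probability and the number of solutions.

\begin{theorem}[Informal version of Theorems~\ref{thm:one}, \ref{thm:all} and~\ref{thm:sharp}]
Fix any constraint density and margin.
\begin{enumerate}
\item An online algorithm outputs a $1$-isolated solution with probability at most $n^{-1+o(1)}$. If $\alpha<\aon(\kappa)$, some online algorithm attains this bound.
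\item For every $1\le h\le n$, an online algorithm outputs a solution with at most $e^{ch}$ solutions within distance $h$ with probability at most $e^{-ch}$. Here $c>0$ is a constant.
\end{enumerate}
Both upper bounds also hold for the symmetric binary perceptron.
\end{theorem}

We point out three features of this result. First, $h=1$ is the weakest possible notion of isolation, and our bound for it covers all the general perceptron models treated in~\cite{LS26}. It therefore implies both main theorems of that paper. Second, at linear radius the second statement shows that online algorithms only find solutions of positive local entropy. Third, its rate has the right order at linear radius. Indeed, by~\cite{GL26}, whenever solutions exist with high probability, a random guess is an $\Omega(n)$-isolated solution with probability at least $(1-o(1))2^{-n}$.

We do not determine the optimal rate for intermediate $h$. We also do not show that the output lies in a connected cluster of linear diameter.

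\subsection{Related work}

\paragraph{Hardness of finding isolated solutions.}
Gong, Huang, Li and Sellke~\cite{GHLS26} proved that stable algorithms locate a linearly isolated solution with probability at most about $0.84233$. They also proved that this probability is $o(1)$ for stable algorithms that locate some solution with high probability. Online algorithms are not assumed to be stable, and our results say nothing about stable offline algorithms. To our knowledge, \cite{LS26} is the only earlier result on isolated solutions for general online algorithms. Our proof for $h=1$ is independent of theirs. For large $h$ we borrow their central idea, which is to use exchangeability to compare the algorithm with a \emph{suffix-parallel baseline}.

\paragraph{Dense regions.}
Abbe, Li and Sly~\cite{ALS22} showed that a particular algorithm reaches a cluster of nearly maximal diameter at small densities. They also showed that typical solutions with an extra margin lie in clusters of linear diameter. The local entropy around such solutions is studied in~\cite{BLMPZ21,BEKZ24}. An arbitrary online algorithm need not leave any extra margin, so we must control its nearly tight constraints directly. The role of these constraints in freezing is discussed in~\cite{GL26}.

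\paragraph{Online discrepancy.}
Lower bounds that focus on the last columns are familiar in online discrepancy, see for example~\cite{GKPX23}. Our greedy flipping procedure adapts the potential method of Spencer~\cite{Spe77} and of Bansal and Spencer~\cite{BS20}. Our matching algorithm uses that of~\cite{JL26} as a subroutine.

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} states the theorems and four lemmas, and derives the upper bounds from those lemmas. Section~\ref{sec:proofs} proves the lemmas and constructs the matching algorithm. Appendix~\ref{app} contains the results we quote and two Gaussian estimates.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The columns of $G$ are $g_1,\dots,g_n\in\R^m$. We write $B_h(\sigma)$ for the Hamming ball of radius $h$ around $\sigma$, and $\|\cdot\|$ for the Euclidean norm. Logarithms are natural, and $\log_+x=\max\{\log x,0\}$. Constants may depend on $\alpha$ and on the set $K$ below. Neither constants nor $o(1)$ terms depend on the algorithm. We always assume that $n$ is sufficiently large.

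\subsection{Definitions}

\begin{definition}[Perceptron]
For a Borel set $K\subseteq\R$, let $K_n=\sqrt nK$. The set of solutions is $\cS=\{\sigma\in\signs^n:G\sigma\in K_n^m\}$. A solution $\sigma$ is \emph{$h$-isolated} if $\cS\cap B_h(\sigma)=\{\sigma\}$. The binary perceptron is the case $K=[\kappa,\infty)$.
\end{definition}

\begin{definition}[Online algorithms]
An online algorithm outputs $\sigma\in\signs^n$, where each $\sigma_t$ is a measurable function of $g_1,\dots,g_t$ and of a random seed independent of $G$. These functions may depend on $n$, $m$ and $K$.
\end{definition}

Our upper bounds are uniform over algorithms. After conditioning on the seed, it therefore suffices to prove them for deterministic algorithms.

\begin{definition}[Well-separated]
A subset of $\R$ is \emph{$\Delta$-separated} if it is a union of intervals, any two of which are at distance at least $\Delta$. As in~\cite{LS26}, it is \emph{well-separated} if this holds for some $\Delta>0$.
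\end{definition}

When $K$ is well-separated, we fix such a $\Delta\le1$.

\begin{definition}[Slack]
For $H\subseteq\R$, let $s_H(x)$ be the distance from $x$ to $\R\setminus H$. The \emph{slacks} of $y\in\R^m$ are the numbers $s_j=s_{K_n}(y_j)$. For $w>0$, set
\[
N_y(w)=|\{j:s_j\le w\}|,\qquad \Lambda_y(w)=\sum_{j=1}^m\ell(s_j/w),\qquad\text{where }\ \ell(u)=\one\{u\le1\}\Big(1+\log\frac1u\Big).
\]
\end{definition}

Thus $N_y(w)\le\Lambda_y(w)$, and both are nondecreasing in $w$. The second quantity gives extra weight to very small slacks.

\section{Main result and technical overview}\label{sec:overview}

\begin{theorem}[Radius one]\label{thm:one}
Fix $\alpha>0$ and a well-separated set $K$. Let $\sigma$ be the output of any online algorithm. Then
\[
\PP(\sigma\text{ is a $1$-isolated solution})\le n^{-1+o(1)}.
\]
Moreover, there are $c,C>0$ with the following property. Let $L\ge1$, and let $D\ge1$ be an integer with $L+D^2\le c\log n$. With probability at least $1-2e^{-L}$, either $\sigma\notin\cS$, or there is a set $F$ of at least $ne^{-C(L+D^2)}$ coordinates such that flipping any $D$ or fewer coordinates of $\sigma$ in $F$ gives a solution.
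\end{theorem}

Taking $D=1$ shows that a constant fraction of the $n$ neighbors of a successful output are solutions, outside an event whose probability is an arbitrarily small constant.

\begin{theorem}[All radii]\label{thm:all}
Fix $\alpha>0$ and a finite union of intervals $K$. There is $c>0$ such that, for all integers $1\le h\le n$, the output $\sigma$ of any online algorithm satisfies
\[
\PP\big(\sigma\in\cS\text{ and }|\cS\cap B_h(\sigma)|\le e^{ch}\big)\le e^{-ch}.
\]
In particular, $\sigma$ is an $h$-isolated solution with probability at most $e^{-ch}$.
\end{theorem}

\begin{theorem}[Matching algorithm]\label{thm:sharp}
Let $K=[\kappa,\infty)$ and $0<\alpha<\aon(\kappa)$. Some online algorithm outputs a $1$-isolated solution with probability at least $n^{-1-o(1)}$.
\end{theorem}

\subsection{High-level proof strategy}

Flipping coordinate $i$ changes $G\sigma$ by $\pm2g_i$, so only constraints with small slack can block a flip. A typical solution has about $\sqrt n$ constraints with slack $O(1)$. Our first step shows that an online algorithm can afford only $O(1)$ of them.

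The second step is a fact about the matrix alone. If few constraints are nearly tight, then many columns are small on all of them, and these columns can be flipped whatever their signs. The two steps together give Theorem~\ref{thm:one}.

For Theorem~\ref{thm:all} we must handle events of probability $e^{-ch}$, on which order $h$ constraints may be nearly tight. No single column need then be flippable. We instead flip many coordinates, chosen greedily to push these constraints away from the boundary. This works when the number of constraints with slack $O(\sqrt h)$ is a \emph{small} multiple of $h$. An exchangeability argument shows that this is the case, unless the output already has many solutions nearby.

\subsection{Online algorithms leave few constraints nearly tight}

Until the end of Section~\ref{sec:few}, $K$ is well-separated and $\sigma$ is the output of a deterministic online algorithm.

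\begin{definition}[Regular vectors]
A vector $y\in K_n^m$ is \emph{$L$-regular} if $\Lambda_y(w)\le C_0(w^2+L)$ for all $w\ge1$. Here $C_0\ge1$ is the constant from the next lemma.
\end{definition}

\begin{lemma}[Outputs are regular]\label{lem:regular}
Let $y=G\sigma$.
\begin{enumerate}
\item[(a)] There is a constant $C_0$ such that $\PP(\sigma\in\cS\text{ and $y$ is not $L$-regular})\le e^{-L}$ for all $L\ge1$.
\item[(b)] For every $\theta\in(0,1)$ there is $M$ such that, for all $x\ge0$,
\[
\PP\Big(\sigma\in\cS\text{ and }\theta\sum_j\log_+(1/s_j)\ge x+MN_y(2)\Big)\le2e^{-x}.
\]
\end{enumerate}
\end{lemma}

To see why (a) should hold, consider a row when $w^2$ columns remain. If it is within a bounded multiple of $w$ from the boundary, then it is violated with constant probability, and $w^2$ signs can rescue only $O(w^2)$ such rows. If it is farther away, then it is much more likely to end with slack at most $2w$ than with slack at most $w$. This leads to the recursion $\Lambda_y(w)\le\frac18N_y(2w)+O(w^2+L)$, which can be iterated because $\frac18\cdot2^2<1$.

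\subsection{Regular solutions have many neighbors}

For $y\in K_n^m$, an integer $D\ge1$ and $Z\sim\cN(0,1)$, define
\[
F_D(y)=\{i\in[n]:2D|G_{ji}|<s_j\text{ for all }j\},\qquad \pi_D(y)=\prod_{j=1}^m\PP\Big(|Z|\le\frac{s_j}{4D}\Big).
\]
If $y=G\sigma$, then flipping at most $D$ coordinates in $F_D(y)$ moves each $y_j$ by less than $s_j$. The result is therefore a solution. The output $y$ depends on the columns, so we need an estimate that is uniform in $y$.

\begin{lemma}[Many small columns]\label{lem:small}
With probability at least $1-2n^{-2}$, we have $|F_D(y)|\ge n\pi_D(y)/2$ for all $(2\log n)$-regular $y$ and all $D\le\log n$ such that $\pi_D(y)\ge(\log n)^5/n$. Moreover, for all $y\in K_n^m$ and $w>0$,
\begin{equation}\label{eq:pi}
\log\frac1{\pi_D(y)}\le\sum_j\log_+\frac D{s_j}+6N_y(w)+6\sum_{k\ge0}N_y(2^{k+1}w)\exp\Big(-\frac{4^kw^2}{32D^2}\Big).
\end{equation}
\end{lemma}

\subsection{Outputs with few nearby solutions have even fewer tight constraints}\label{sec:few}

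For an integer $r\ge1$ and $\eta\in(0,1]$, let
\[
\cB=\cB_{r,\eta}=\{y\in K_n^m:\ N_y(\sqrt r/2)>\eta r\ \text{ and }\ N_y(2\sqrt r)\le5C_0r\}.
\]
Every $r$-regular vector satisfies the second condition.

\begin{lemma}[Few nearby solutions]\label{lem:few}
For every $\eta\in(0,1]$ there are $c,r_0>0$ such that, for $r_0\le r\le\Delta^2n/4$,
\[
\PP\big(G\sigma\in\cB\text{ and }|\cS\cap B_r(\sigma)|\le e^{cr}\big)\le e^{-cr}.
\]
\end{lemma}

Following~\cite{LS26}, we show that an algorithm with few completions to choose from must nearly agree with a baseline that applies one fixed rule to every remaining column. The baseline's sum is close to a Gaussian vector, which is exponentially unlikely to lie near $\cB$. To reach exponential accuracy, we replace the additive averaging of~\cite{LS26} by a multiplicative one, and their central limit theorem by a transportation inequality.

\subsection{Greedy flipping produces exponentially many solutions}

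The last lemma applies to all solutions, however they were found.

\begin{lemma}[Greedy flipping]\label{lem:greedy}
Let $K$ be a finite union of disjoint closed intervals of positive length. There are $\eps_0,\delta\in(0,1)$ such that the following holds with probability at least $1-e^{-\delta n}$. For every integer $32\le T\le\delta n$ and every $\sigma\in\cS$, if the slacks of $G\sigma$ satisfy
\begin{equation}\label{eq:loose}
\sum_je^{-s_j/\sqrt T}\le\eps_0T/2,
\end{equation}
then $|\cS\cap B_T(\sigma)|\ge2^T$.
\end{lemma}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $y=G\sigma$. We start with the second claim. If $y$ is $L$-regular, then \eqref{eq:pi} with $w=D$ gives $\pi_D(y)\ge e^{-C(L+D^2)}$ for a constant $C\ge1$. For $c=1/(2C)$ this is at least $n^{-1/2}$. Lemma~\ref{lem:regular}(a) and Lemma~\ref{lem:small} now give the claim, with $F=F_D(y)$ and a larger $C$. The failure probability is at most $e^{-L}+2n^{-2}\le2e^{-L}$.

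For the first claim, fix $\eta\in(0,1/2)$. Apply Lemma~\ref{lem:regular} with $L=2\log n$, $\theta=1-\eta$ and $x=(1-2\eta)\log n$. Suppose that $\sigma\in\cS$, that neither event in Lemma~\ref{lem:regular} occurs, and that the event in Lemma~\ref{lem:small} holds. Put $w=(\log n)^{1/4}$. Each row with $s_j\le w$ contributes at least $\log w$ to $\Lambda_y(w^2)\le3C_0\log n$. Hence
\[
N_y(2)\le N_y(w)=O(\log n/\log\log n).
\]
It follows that
\[
\sum_j\log_+(1/s_j)\le\frac{1-2\eta}{1-\eta}\log n+o(\log n)\le(1-\eta+o(1))\log n.
\]
For $D=1$, regularity bounds the last sum in \eqref{eq:pi} by $O(\log n)\sum_k4^ke^{-4^kw^2/32}=o(\log n)$. Therefore $\pi_1(y)\ge n^{-1+\eta-o(1)}$. By Lemma~\ref{lem:small}, $F_1(y)$ is nonempty, and $\sigma$ is not $1$-isolated.

So $\sigma$ is a $1$-isolated solution with probability at most $2n^{-1+2\eta}+3n^{-2}$. This proves the claim, since $\eta$ is arbitrary.
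\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Replace $K$ by the closure of its interior. This changes finitely many points, so almost surely it does not change $\cS$. Now $K$ is well-separated and Lemma~\ref{lem:greedy} applies. Choose $A\ge1$ so large that
\[
2C_0\sum_{k\ge0}4^ke^{-2^{k-1}A}\le\eta:=\frac{\eps_0}{8A^2}.
\]
Let $c_1$ be the constant of Lemma~\ref{lem:few} for this $\eta$. Put $\delta'=\min\{\delta,\Delta^2/4\}$, $r=\min\{h,\lfloor\delta'n\rfloor\}$ and $T=\lfloor r/A^2\rfloor$. Then $r\ge\delta'h/2$.

Suppose first that $h\ge h_0$ for a large constant $h_0$, so that $r\ge r_0$, $T\ge32$ and $T\ge r/(2A^2)$. Let $y=G\sigma$. By Lemmas~\ref{lem:regular}(a) and~\ref{lem:few}, outside an event of probability $e^{-r}+e^{-c_1r}$, one of the following holds:
\begin{itemize}
\item $\sigma\notin\cS$;
\item $|\cS\cap B_r(\sigma)|>e^{c_1r}$;
\item $y$ is $r$-regular and $N_y(\sqrt r/2)\le\eta r$.
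\end{itemize}
In the last case,
\[
\sum_je^{-s_j/\sqrt T}\le N_y(\sqrt r/2)+\sum_{k\ge0}N_y(2^k\sqrt r)\,e^{-2^{k-1}A}\le2\eta r\le\eps_0T/2.
\]
Lemma~\ref{lem:greedy} then gives $|\cS\cap B_T(\sigma)|\ge2^T$, outside a further event of probability $e^{-\delta n}$. Both $r$ and $T$ lie between a constant multiple of $h$ and $h$. This proves the theorem for $h\ge h_0$, if $h_0$ is large and $c$ is small.

Finally, decrease $c$ so that $e^{ch_0}<2$. For $h<h_0$ the event in the theorem forces $\sigma$ to be $1$-isolated. By Theorem~\ref{thm:one}, its probability is at most $1/2\le e^{-ch}$.
\end{proof}

\section{Main proofs}\label{sec:proofs}

\subsection{Online algorithms leave few constraints nearly tight}

We begin with an inequality for a single row. It is essential that it holds for every mean.

\begin{lemma}[One row]\label{lem:row}
Let $H\subseteq\R$ be $w$-separated and write $s=s_H$. Let $W\sim\cN(a,t)$, where $a\in\R$ and $w^2/4\le t\le w^2$.
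\begin{enumerate}
\item[(a)] For every $\eps\in(0,1]$ there is $\beta\in(0,1/4]$, depending only on $\eps$, such that $\E e^{f(W)}\le1$, where
\[
f(x)=\begin{cases}\beta\,\ell(s(x)/w)-\beta\eps\,\one\{s(x)\le2w\},&x\in H,\\ -1,&x\notin H.\end{cases}
\]
\item[(b)] For every $\theta\in(0,1)$ there is $M$, depending only on $\theta$, such that
\[
\E\Big[\one\{W\in H\}\exp\Big(\theta\log_+\frac w{s(W)}-M\one\{s(W)\le2w\}\Big)\Big]\le1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, assume $w=1$. Note that $s=0$ outside $H$. We first show that, for $A\ge2$ and $\theta\in(0,1)$,
\begin{equation}\label{eq:density}
\E\big[s(W)^{-\theta};\,W\in H,\ s(W)\le1\big]\le\frac{2e^{8A+4}\,\PP(W\notin H)+4e^{-(2A-3)/4}\,\PP(s(W)\le2)}{1-\theta}.
\end{equation}
The density $\psi$ of $W$ satisfies $\log(\psi(x)/\psi(x'))=(x-x')(2a-x-x')/(2t)$. Let $b$ be a finite left endpoint of an interval of $H$, and let $x\in[b,b+1]$. If $a\le b+A$, this logarithm is at most $8A+4$ for every $x'\in(b-1,b)$. If $a>b+A$, it is at most $-(2A-3)/4$ for every $x'\in[b+\frac32,b+2]$. In either case, integrating over $x'$ gives
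\[
\sup_{[b,b+1]}\psi\le e^{8A+4}\,\PP\big(W\in(b-1,b)\big)+2e^{-(2A-3)/4}\,\PP\big(W\in[b+\tfrac32,b+2]\big).
\]
As $b$ varies, the intervals $(b-1,b)$ are disjoint and lie outside $H$. The intervals $[b+\frac32,b+2]$ are disjoint and lie in $\{s\le2\}$. Right endpoints are handled by reflection. For $x\in H$ with $s(x)\le1$, the slack $s(x)$ is the distance to an endpoint of the interval containing $x$. Summing over endpoints and using $\int_0^1u^{-\theta}du=1/(1-\theta)$ proves \eqref{eq:density}.

For (a), we use three elementary bounds. First, $e^{X-Y}-1\le(e^X-1)-Y/2$ for $X\ge0$ and $0\le Y\le1$. Second, convexity gives $e^{\beta\ell(u)}-1\le4\beta(e^{\ell(u)/4}-1)\le6\beta u^{-1/4}$ for $u\le1$. Third, $1-e^{-1}>\frac12+\frac18$. Together they give
\[
e^{f(x)}-1\le6\beta s(x)^{-1/4}\one\{x\in H,\ s(x)\le1\}-\frac{\beta\eps}2\one\{s(x)\le2\}-\frac12\one\{x\notin H\}.
\]
By \eqref{eq:density} with $\theta=1/4$,
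\[
\E e^{f(W)}-1\le\Big(16\beta e^{8A+4}-\frac12\Big)\PP(W\notin H)+\beta\Big(32e^{-(2A-3)/4}-\frac\eps2\Big)\PP(s(W)\le2).
\]
Choose $A$ to make the second bracket nonpositive, and then take $\beta=e^{-8A-4}/32$.

For (b), take $A=2$. The right side of \eqref{eq:density} is at most $C_\theta\PP(s(W)\le2)$ for a constant $C_\theta$. The expectation in (b) is then at most $\PP(s(W)>2)+e^{-M}(1+C_\theta)\PP(s(W)\le2)$. Take $e^M=1+C_\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Let $w_*$ be the largest power of two not exceeding $\Delta\sqrt n$. Fix $w\in\{1,2,4,\dots,w_*\}$, and condition on the first $n-w^2$ columns. This fixes the first $n-w^2$ signs.

For each of the $2^{w^2}$ fixed choices of the remaining signs, the resulting vector $y'$ has independent Gaussian coordinates of variance $w^2$. Let $\beta$ and $f$ come from Lemma~\ref{lem:row}(a) with $H=K_n$ and $\eps=1/8$. Then $\E\exp(\sum_jf(y'_j))\le1$. When $y'\in K_n^m$, we have $\sum_jf(y'_j)=\beta(\Lambda_{y'}(w)-\frac18N_{y'}(2w))$. Markov's inequality and a union bound over the signs give
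\[
\PP\Big(\sigma\in\cS,\ \Lambda_y(w)>\tfrac18N_y(2w)+\frac{2w^2+L}\beta\Big)\le2^{w^2}e^{-2w^2-L}\le e^{-w^2-L}.
\]
These probabilities sum over $w$ to at most $e^{-L}$. Suppose that $\sigma\in\cS$ and that none of these events occurs.

Let $C_1=\max\{4/\beta,\,4\alpha/\Delta^2\}$, so that $N_y(2w_*)\le m\le C_1w_*^2$. Downward induction on $w\in\{1,2,\dots,w_*\}$ gives
\[
N_y(w)\le\Lambda_y(w)\le\frac{C_1}8(4w^2+L)+\frac{2w^2+L}\beta\le C_1(w^2+L).
\]
By monotonicity, $\Lambda_y(w)\le4C_1(w^2+L)$ for all real $w\in[1,w_*]$. For $w>w_*$,
\[
\Lambda_y(w)\le\Lambda_y(w_*)+m\big(1+\log(w/w_*)\big)\le2C_1(w^2+L).
\]
This proves (a) with $C_0=4C_1$.

For (b), condition on the first $n-1$ columns. For each of the two values of the last sign, multiply the bound of Lemma~\ref{lem:row}(b), with $w=1$, over the rows. Then apply Markov's inequality.
\end{proof}

\subsection{Regular solutions have many neighbors}

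\begin{proof}[Proof of Lemma~\ref{lem:small}]
With probability at least $1-n^{-2}$, all entries of $G$ are at most $R=4\sqrt{\log n}$ in absolute value.

Call a set $\{x\in\R^m:|x_j|\le u_j\text{ for all }j\in J\}$ a \emph{box} if $|J|\le66C_0(\log n)^3$ and each $u_j$ is an integer power of two in $[1/n,R]$. There are $\exp(O(\log^4n))$ boxes. By the Chernoff bound, a box of Gaussian measure $\pi$ contains fewer than $n\pi/2$ columns with probability at most $e^{-n\pi/8}$. So with probability at least $1-n^{-2}$, every box of measure $\pi\ge(\log n)^5/n$ contains at least $n\pi/2$ columns.

Assume both events, and let $y$ and $D$ be as in the statement. Put $J=\{j:s_j\le2DR\}$. Regularity gives $|J|\le66C_0(\log n)^3$. For $j\in J$, let $u_j$ be the power of two in $[s_j/(4D),\,s_j/(2D))$. Since $\pi_D(y)\le\PP(|Z|\le u_j)\le u_j$, we have $u_j\ge1/n$. This defines a box of measure at least $\pi_D(y)$. Every column in it has its index in $F_D(y)$, because $2D|G_{ji}|\le2DR<s_j$ for $j\notin J$. The first claim follows.

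For \eqref{eq:pi}, note that $\PP(|Z|\le u/4)\ge\min\{u,1\}/6$ and $\PP(|Z|>u/4)\le e^{-u^2/32}$. Using $\log(1/p)\le(1-p)/p$ when $u>1$, we obtain, for all $u>0$,
\[
-\log\PP(|Z|\le u/4)\le\log_+(1/u)+6e^{-u^2/32}.
\]
Sum this with $u=s_j/D$, and group the rows according to whether $s_j\le w$ or $2^kw<s_j\le2^{k+1}w$.
\end{proof}

\subsection{Outputs with few nearby solutions have even fewer tight constraints}

We first show that a fixed signing rule is exponentially unlikely to reach $\cB$, even if a small fraction of its signs may be changed in hindsight.

\begin{lemma}[The baseline misses $\cB$]\label{lem:baseline}
For every $\eta\in(0,1]$ there are $\zeta,c',r_0>0$ with the following property. Let $r_0\le r\le\Delta^2n/4$ and $r/2\le t\le r$. Let $a\in\R^m$, let $\phi:\R^m\to\signs$ be measurable, and let $Y_1,\dots,Y_t\sim\cN(0,I_m)$ be independent. With probability at least $1-e^{-c'r}$, there is no $z\in\signs^t$ such that
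\begin{equation}\label{eq:near}
|\{i:z_i\ne\phi(Y_i)\}|\le\zeta t\qquad\text{and}\qquad a+\sum_{i=1}^tz_iY_i\in\cB.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a Gaussian vector stays away from $\cB$.} Put $w=\sqrt r$, and let $H$ be the closed $(w/4)$-neighborhood of $K_n$. It is $w$-separated. Let $\beta$ and $f$ come from Lemma~\ref{lem:row}(a) for this $H$, with $\eps=\eta/(10C_0)$. Set $b=\beta\eta/4$ and $\xi=\sqrt{b/32}$.

Suppose that $y\in\cB$ has slacks $s_j$ and that $\|x-y\|\le\xi r$. All but at most $16\xi^2r$ rows have $|x_j-y_j|\le w/4$. For these rows, $x_j\in H$ and $s_j\le s_H(x_j)\le s_j+w/2$, so
\[
f(x_j)\ge\beta\one\{s_j\le w/2\}-\beta\eps\one\{s_j\le2w\}.
\]
For the other rows this inequality fails by at most $2$, since $f\ge-1$. Hence
\[
\sum_jf(x_j)\ge\beta\eta r-5C_0\beta\eps r-32\xi^2r=br.
\]
By Lemma~\ref{lem:row}(a) and Markov's inequality, a Gaussian vector with covariance $tI_m$ and any mean is within distance $\xi r$ of $\cB$ with probability at most $e^{-br}$.

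\emph{Step 2: coupling.} The law of $\phi(Y_i)Y_i$ has density at most $2$ with respect to $\cN(0,I_m)$. By Theorem~\ref{thm:talagrand}, after enlarging the probability space, we can write
\[
\phi(Y_i)Y_i=Z_i+e_i,\qquad Z_i\sim\cN(0,I_m),\qquad\E\|e_i\|^2\le2\log2<1.4,
\]
where the triples $(Y_i,Z_i,e_i)$ are independent and identically distributed.

Let $M$ be a large constant and $\zeta=M^{-2}$. Put $\bar e_i=e_i\one\{\|e_i\|\le M\}$ and $\mu=\E\bar e_i$. We have $\PP(\|e_i\|>M)\le1.4/M^2$. For large $r$ we also have $\E\|\sum_i(\bar e_i-\mu)\|\le\sqrt{1.4t}\le t/M$. By the bounded differences inequality, with probability at least $1-2e^{-t/(2M^4)}$,
\begin{equation}\label{eq:errors}
|\{i:\|e_i\|>M\}|\le\frac{3t}{M^2}\qquad\text{and}\qquad\Big\|\sum_i(\bar e_i-\mu)\Big\|\le\frac{2t}M.
\end{equation}

\emph{Step 3: the exceptional columns.} Assume \eqref{eq:errors}, and suppose that $z$ satisfies \eqref{eq:near}. Let $I$ be the set of $i$ with $z_i\ne\phi(Y_i)$ or $\|e_i\|>M$. Then $|I|\le4t/M^2$, and
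\[
a+\sum_iz_iY_i=W_{I,z}+\sum_i(\bar e_i-\mu)-\sum_{i\in I}\bar e_i,\qquad\text{where }\ W_{I,z}=a+t\mu+\sum_{i\notin I}Z_i+\sum_{i\in I}z_iY_i.
\]
So $W_{I,z}$ is within distance $6t/M$ of $\cB$. This is at most $\xi r$ once $M\ge6/\xi$.

For each fixed choice of $I$ and $(z_i)_{i\in I}$, the vector $W_{I,z}$ is Gaussian with covariance $tI_m$. The number of choices is at most $(eM^2/2)^{4t/M^2}$, which is at most $e^{br/2}$ for large $M$. By Step 1, some $z$ satisfies \eqref{eq:near} with probability at most $2e^{-r/(4M^4)}+e^{-br/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Take $\zeta$ and $c'$ from Lemma~\ref{lem:baseline}, and let $c=\min\{\zeta/8,c'/4\}$. Suppose for contradiction that the event in the lemma has probability greater than $e^{-cr}$.

Let $\mathcal Z$ be the set of $\tau\in\signs^n$ that agree with $\sigma$ on the first $n-r$ coordinates and satisfy $G\tau\in\cB$. Then $\mathcal Z\subseteq\cS\cap B_r(\sigma)$. When $\mathcal Z$ is nonempty, draw $\tau^*$ uniformly from it. For $0\le t\le r$, let $E_t$ be the event that $\mathcal Z\ne\emptyset$ and $\tau^*$ agrees with $\sigma$ on the first $n-t$ coordinates. Write $p_t=\PP(E_t)$, so that $p_0\le\dots\le p_r\le1$.

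On the event in the lemma, $\sigma\in\mathcal Z$ and $|\mathcal Z|\le e^{cr}$. Hence $p_0>e^{-2cr}$. There are at least $r/2$ integers $t\in[r/2,r]$, and the product of $p_{t-1}/p_t$ over them is at least $p_0$. So one of them satisfies $p_{t-1}/p_t\ge e^{-4c}\ge1-4c$. Fix this $t$.

Let $\phi$ be the rule with which the algorithm signs column $n-t+1$. It is determined by the first $n-t$ columns. Now permute the last $t$ columns of $G$ together with the last $t$ coordinates of $\tau^*$. This preserves their joint law, and it changes neither $\phi$ nor the event $E_t$. So for every $i>n-t$,
\[
\PP\big(E_t,\ \tau^*_i\ne\phi(g_i)\big)=\PP\big(E_t,\ \tau^*_{n-t+1}\ne\sigma_{n-t+1}\big)=p_t-p_{t-1}\le4cp_t.
\]
By Markov's inequality, with probability at least $p_t/2>e^{-2cr}/2$, the event $E_t$ occurs and at most $8ct\le\zeta t$ indices $i>n-t$ have $\tau^*_i\ne\phi(g_i)$.

In that case the last $t$ coordinates of $\tau^*$ satisfy \eqref{eq:near}, with $Y_i=g_{n-t+i}$ and $a=\sum_{i\le n-t}\sigma_ig_i$. Lemma~\ref{lem:baseline}, applied conditionally on the first $n-t$ columns, bounds this probability by $e^{-c'r}\le e^{-4cr}$. This is a contradiction for large $r$.
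\end{proof}

\subsection{Greedy flipping produces exponentially many solutions}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
We assume the event of Lemma~\ref{lem:matrix}, with its constant $C\ge1$. The rest of the proof is deterministic. Let $R$ bound the absolute values of the finite endpoints of $K$, and let $\Delta'>0$ bound the lengths of its intervals from below. Define
\[
\rho=\frac1{256C^2},\qquad C_2=1+16e^{2C/\rho}+24C(C+R),\qquad p_0=e^{-16C_2},\qquad C_3=1+\frac{C_2}{\sqrt{p_0}}.
\]
Set $\eps_0=(32C_3)^{-2}$. Choose $\delta\le\min\{\rho/16,\,1/(384C)\}$ so that $e^{-\Delta'/\sqrt\delta}\le p_0^2/2$.

\emph{The potential.} Fix $\sigma$ and $T$ as in the statement. For each row $j$, consider the interval of $K_n$ containing $(G\sigma)_j$. Each of its finite endpoints defines a \emph{constraint} $a$, with row $j(a)=j$, endpoint $b_a$, and orientation $o_a=+1$ for a left endpoint or $o_a=-1$ for a right endpoint. For $x\in\R^m$, put
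\[
\lambda_a(x)=o_a(x_{j(a)}-b_a),\qquad\Phi_t(x)=\sum_ae^{-\lambda_a(x)/\sqrt t}.
\]
If $\Phi_t(x)<1$, then every $\lambda_a(x)$ is positive, so $x\in K_n^m$. By \eqref{eq:loose}, $\Phi_T(G\sigma)\le\eps_0T$.

\emph{Claim.} Let $16\le t<T$, $\tau\in\signs^n$ and $x=G\tau$. If $\Phi_{t+1}(x)\le\eps_0(t+1)$, then at least $\rho n/2$ indices $i$ satisfy $\Phi_t(x-2\tau_ig_i)\le\eps_0t$.

The claim implies the lemma as follows. Start from $\sigma$ and apply it for $t=T-1,\dots,16$, each time flipping a coordinate not flipped before. There are at least $\rho n/2-T\ge\rho n/4$ choices at each step. The final vector is a solution, because $16\eps_0<1$. Each final vector arises from at most $T^{T-16}$ sequences of choices. So we obtain at least $(\rho n/(4T))^{T-16}\ge4^{T-16}\ge2^T$ solutions in $B_T(\sigma)$.

To prove the claim, put $p_a=e^{-\lambda_a(x)/\sqrt t}$ and
\[
P=\sum_ap_a,\qquad Q_+=\sum_ap_a\log_+p_a,\qquad Q_-=\sum_ap_a\log_+\frac1{p_a},\qquad v_j=\sum_{a:\,j(a)=j}o_ap_a.
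\]

\emph{Step 1: the change of scale.} Let $\gamma=1-\sqrt{t/(t+1)}$, which lies in $[\frac1{4t},\frac1{2t}]$. Then $\Phi_{t+1}(x)=\sum_ap_a^{1-\gamma}$. Since $p^{1-\gamma}\ge p-\gamma p\log p$,
\begin{equation}\label{eq:time}
\Big(1-\frac1t\Big)\Phi_{t+1}(x)\ge P-\frac Pt+\frac{Q_-}{8t}-\frac{Q_+}t.
\end{equation}
Each $p_a^{1-\gamma}$ is at most $t$, so $p_a\le t^{1/t}p_a^{1-\gamma}\le2p_a^{1-\gamma}$. Hence $P\le4\eps_0t$.

\emph{Step 2: many columns point in a good direction.} Let $\xi_i=\tau_i\langle v,g_i\rangle$. The average of the $\xi_i$ is $\langle v,x\rangle/n$. Put $\Gamma=\max\{0,\ CP/\sqrt n+\langle v,x\rangle/n\}$. We show that at least $\rho n$ indices satisfy
\begin{equation}\label{eq:drift}
\xi_i\le-\|v\|/16+12C\Gamma.
\end{equation}
We may assume that $v\ne0$. By \eqref{eq:G1}, the average of $\xi_i^2$ is at most $C^2\|v\|^2$.

If $\Gamma>\|v\|/4$, then at least $3n/4$ indices have $\xi_i\le2C\|v\|$, and these satisfy \eqref{eq:drift}. If $\Gamma\le\|v\|/4$, then \eqref{eq:G2} and $\|v\|_1\le P$ give
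\[
\frac1n\sum_i\max\{-\xi_i,0\}=\frac1{2n}\sum_i(|\xi_i|-\xi_i)\ge\frac{\|v\|}4-\frac\Gamma2\ge\frac{\|v\|}8.
\]
By Cauchy--Schwarz, at least $\rho n$ indices then have $\xi_i\le-\|v\|/16$. This proves \eqref{eq:drift}.

Next, $\langle v,x\rangle=\sum_ap_a(\lambda_a(x)+o_ab_a)\le\sqrt t\,Q_-+R\sqrt nP$. Since $t\le n/(384C)$, \eqref{eq:drift} implies
\begin{equation}\label{eq:first}
2\sqrt t\,\xi_i\le-\frac{\sqrt t}8\|v\|+24C(C+R)P+\frac{Q_-}{16}.
\end{equation}

\emph{Step 3: one flip.} Apply \eqref{eq:G3} with $q_j$ proportional to $\sum_{a:j(a)=j}p_a$. Its summands are nonnegative, so all but at most $\rho n/2$ indices satisfy $\sum_ap_ae^{|G_{j(a)i}|}\le e^{2C/\rho}P$. Thus at least $\rho n/2$ indices satisfy both this bound and \eqref{eq:first}. Fix one of them.

We have $e^z\le1+z+z^2e^{|z|}/2$ and $u^2\le8e^{|u|/2}$. For $t\ge16$ these give $e^{2u/\sqrt t}\le1+2u/\sqrt t+16e^{|u|}/t$. Therefore
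\[
\Phi_t(x-2\tau_ig_i)=\sum_ap_a\exp\Big(\frac{2o_a\tau_iG_{j(a)i}}{\sqrt t}\Big)\le P+\frac{2\xi_i}{\sqrt t}+\frac{16e^{2C/\rho}P}t.
\]
Combining this with \eqref{eq:time} and \eqref{eq:first},
\begin{equation}\label{eq:balance}
t\Big[\Phi_t(x-2\tau_ig_i)-\Big(1-\frac1t\Big)\Phi_{t+1}(x)\Big]\le-\frac{\sqrt t}8\|v\|+\sum_ap_a\Big(C_2+\log_+p_a-\frac1{16}\log_+\frac1{p_a}\Big).
\end{equation}

Call $a$ \emph{heavy} if $p_a>p_0$. A summand in \eqref{eq:balance} is nonpositive if $a$ is not heavy, and at most $C_3p_a^{3/2}$ if it is. Two constraints $a\ne a'$ in the same row satisfy $p_ap_{a'}\le e^{-\Delta'\sqrt{n/t}}\le p_0^2/2$. So each row has at most one heavy constraint, and a heavy $a$ has $p_a\le2|v_{j(a)}|$. By Cauchy--Schwarz, the sum in \eqref{eq:balance} is at most
\[
C_3\sqrt P\Big(\sum_{a\text{ heavy}}p_a^2\Big)^{1/2}\le4C_3\sqrt{\eps_0t}\,\|v\|=\frac{\sqrt t}8\|v\|.
\]
Hence $\Phi_t(x-2\tau_ig_i)\le(1-1/t)\,\eps_0(t+1)\le\eps_0t$, which proves the claim.
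\end{proof}

\subsection{The bound at radius one is attained}

We reserve a few rows and arrange that every signed column has a positive entry in one of them. If these rows all end with tiny slack, then no coordinate can be flipped.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Set
\[
k=\lceil20\log\log n\rceil,\qquad w=(n\log n)^{-1/k},\qquad T=\lceil n/\log^3n\rceil,\qquad R=(\log n)^{1/3}.
\]
Call the first $k$ rows \emph{special}, and let $\xi_i\in\R^k$ be the special part of $g_i$. Column $i$ is \emph{mixed} if $\xi_i$ has an entry above $w$ and an entry below $-w$. Since $w\to0$, a column fails to be mixed with probability $q\le2(\frac12+w)^k\le(\log n)^{-10}$. With $\mathbf e_1$ the first basis vector of $\R^k$, define
\[
u_i=\sum_{i'\le i}\sigma_{i'}\xi_{i'}-\kappa\sqrt n\,\one_k+(R+1)\mathbf e_1.
\]
The algorithm sets $\sigma_n=+1$, and signs each column $i<n$ as follows.
\begin{itemize}
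\item If it is not mixed, the sign makes the entry of $\sigma_i\xi_i$ with largest absolute value positive.
\item The first $n-2T$ mixed columns with $i<n-T$ are passed, without their special parts, to the algorithm of Theorem~\ref{thm:JL}, which signs them. Other mixed columns with $i<n-T$ get sign $+1$.
\item If it is mixed and $i\ge n-T$, the sign makes $\langle u_{i-1},\sigma_i\xi_i\rangle\le0$.
\end{itemize}
We show that three events, all independent of $\xi_n$, hold with high probability.

\emph{(i) All non-special rows are satisfied.} Since $nq=o(T)$, with high probability $n-2T$ columns are passed to the subroutine. Given the special rows, they form a standard Gaussian matrix. So with high probability they contribute at least $(\kappa+\rho)\sqrt{n-2T}$ to each non-special row, with $\rho>0$ as in Theorem~\ref{thm:JL}.

All signs are determined by the special rows and the passed columns. Given these, the other $2T$ columns add an $\cN(0,2T)$ variable to each non-special row. With high probability, all these variables are $O(\sqrt{T\log n})=o(\sqrt n)$.

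\emph{(ii) For every $i<n$, the vector $\sigma_i\xi_i$ has an entry above $w$.} This can fail only if some $\xi_i$ lies in $[-w,w]^k$. The probability of that is at most $nw^k=1/\log n$.

\emph{(iii) $\|u_{n-1}\|\le R$.} For $i<n-T$, the sign that column $i$ would receive if it were mixed is independent of $\xi_i$. Also, being mixed is invariant under $\xi_i\mapsto-\xi_i$. So the vectors $\sigma_i\xi_i\one\{i\text{ is mixed}\}$ are martingale differences, and
\[
\E\|u_{n-T-1}\|\le\sqrt{nk}+n\sqrt{kq}+|\kappa|\sqrt{nk}+R+1=o(T).
\]
Hence $\|u_{n-T-1}\|\le T/4$ with high probability.

Now let $n-T\le i<n$, and condition on the earlier columns. Write $u=u_{i-1}$, $X=\|u_i\|-\|u\|$ and $\lambda=1/(4k)$. Note that $|X|\le\|\xi_i\|$. If $\|u\|\ge2k$, then
\[
\E X\le\E\frac{\langle u,\sigma_i\xi_i\rangle}{\|u\|}+\frac{\E\|\xi_i\|^2}{2\|u\|}\le-\sqrt{2/\pi}+2\sqrt q+\frac14\le-\frac12.
\]
Since $\E[\|\xi_i\|^2e^{\lambda\|\xi_i\|}]\le2k$ for large $k$, this gives $\E e^{\lambda X}\le1-\lambda/2+\lambda^2k=1-\lambda/4$. If $\|u\|<2k$, then $\E e^{\lambda\|u_i\|}\le e^{1/2}\,\E e^{\lambda\|\xi_i\|}\le2$. In both cases,
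\[
\E e^{\lambda\|u_i\|}\le(1-\lambda/4)e^{\lambda\|u\|}+2.
\]
Iterating $T$ times from a point of norm at most $T/4$ gives $\E e^{\lambda\|u_{n-1}\|}\le1+8/\lambda$. Markov's inequality proves (iii), since $(1+32k)e^{-R/(4k)}\to0$.

\emph{The last column.} Assume (i)--(iii), and let $b=(R+1)\mathbf e_1-u_{n-1}$. Then $\|b\|\le2R+1$ and $b_1\ge1$. The special entries of $G\sigma$ exceed $\kappa\sqrt n$ by $\xi_n-b$. This vector lies in $[0,2w]^k$ with conditional probability at least
\[
(2w)^k(2\pi)^{-k/2}\exp\big(-(2R+1+2w\sqrt k)^2/2\big)=n^{-1-o(1)}.
\]
In that case $\sigma$ is a solution, and the first entry of $\xi_n$ is at least $1>w$. By (ii), flipping any coordinate lowers some special row by more than $2w$, which violates it. So $\sigma$ is $1$-isolated.
\end{proof}

\section*{AI methodology}
This paper, including its proofs, was produced by an AI model. The proofs have not been formally verified.

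\appendix
\section{Additional proofs}\label{app}

\subsection{Quoted results}

We use the following standard inequalities~\cite{BLM13}.
\begin{itemize}
\item \emph{Chernoff bound.} A binomial variable is below half its mean $\mu$ with probability at most $e^{-\mu/8}$.
\item \emph{Bounded differences.} Suppose a function of $t$ independent variables changes by at most $d$ when one variable is changed. Then it exceeds its mean by $x$ with probability at most $e^{-2x^2/(td^2)}$.
\item \emph{Gaussian concentration.} An $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $x$ with probability at most $e^{-x^2/(2L^2)}$. The same holds with the median in place of the mean.
\end{itemize}

\begin{theorem}[Talagrand~\cite{Tal96}]\label{thm:talagrand}
Suppose that $X\in\R^m$ has density $\psi$ with respect to $\cN(0,I_m)$. Then $X$ can be coupled with $Z\sim\cN(0,I_m)$ so that $\E\|X-Z\|^2\le2\,\E\log\psi(X)$.
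\end{theorem}

\begin{theorem}[Jo and Lee~\cite{JL26}]\label{thm:JL}
For every $\kappa\in\R$, the online threshold $\aon(\kappa)$ is positive. If $0<\alpha<\aon(\kappa)$, there are $\rho>0$ and a deterministic online algorithm with the following property. Whenever $M/N\to\alpha$, its output $\sigma$ on an $M\times N$ standard Gaussian matrix $G$ satisfies $G\sigma\ge(\kappa+\rho)\sqrt N$ entrywise, with probability tending to one.
\end{theorem}

\subsection{Matrix estimates for greedy flipping}

\begin{lemma}\label{lem:matrix}
There is $C=C(\alpha)\ge1$ such that, with probability at least $1-e^{-n/200}$, the following hold for all $v\in\R^m$ and all probability vectors $q\in\R^m$:
\begin{align}
\|G^{\mathsf T}v\|&\le C\sqrt n\,\|v\|,\label{eq:G1}\\
\frac1n\|G^{\mathsf T}v\|_1&\ge\frac12\|v\|-\frac{C\|v\|_1}{\sqrt n},\label{eq:G2}\\
\frac1n\sum_{i=1}^n\log\sum_{j=1}^mq_je^{|G_{ji}|}&\le C.\label{eq:G3}
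\end{align}
\end{lemma}

\begin{proof}
The operator norm of $G$ has mean at most $\sqrt m+\sqrt n$~\cite[Section~7.3]{Ver18}. By Gaussian concentration, \eqref{eq:G1} holds with constant $C'=\sqrt\alpha+2$, except with probability $e^{-n/2}$. On this event, $\frac1n\|G^{\mathsf T}v\|_1\le C'\|v\|$ for all $v$.

For a fixed unit vector $v$, the quantity $\frac1n\|G^{\mathsf T}v\|_1$ has mean $\sqrt{2/\pi}$ and is $n^{-1/2}$-Lipschitz in $G$. So it is below $0.6$ with probability at most $e^{-n/60}$. Let $k=\lceil\gamma n\rceil$ for a small constant $\gamma>0$. The unit vectors with at most $k$ nonzero entries have a $(10C')^{-1}$-net of size at most $\binom mk(30C')^k\le e^{n/120}$. Thus, except with probability $e^{-n/120}$, all such vectors have $\frac1n\|G^{\mathsf T}v\|_1\ge1/2$.

For general $v$, write $v=v'+v''$, where $v'$ keeps the $k$ entries of largest absolute value. Then $\|v''\|\le\|v\|_1/\sqrt k$, and
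\[
\frac1n\|G^{\mathsf T}v\|_1\ge\frac12\|v'\|-C'\|v''\|\ge\frac12\|v\|-\Big(C'+\frac12\Big)\frac{\|v\|_1}{\sqrt k}.
\]
This proves \eqref{eq:G2}.

Finally, let $\Psi(G)$ be the supremum over $q$ of the left side of \eqref{eq:G3}. It is $n^{-1/2}$-Lipschitz, since $|\Psi(G)-\Psi(G')|\le\frac1n\sum_i\|g_i-g_i'\|_\infty$. By Jensen's inequality, $\Psi(G)\le\log\max_j\frac1n\sum_ie^{|G_{ji}|}$. For $Z\sim\cN(0,1)$ we have $\E e^{|Z|}<4$ and $\E e^{2|Z|}<15$. Chebyshev's inequality and a union bound over the rows show that the median of $\Psi$ is at most $\log(4+\sqrt{30\alpha})$. Gaussian concentration gives \eqref{eq:G3}, except with probability $e^{-n/2}$.
\end{proof}

\end{document}
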